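\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\newcommand\CC{\mathbb C}\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}\newcommand\NN{\mathbb N}
\newcommand\uhp{\mathfrak H}\newcommand\PR{\mathbb P^1_{\RR}}
\newcommand\A{\mathcal A}\newcommand\E{\mathcal E}
\newcommand\HH{\mathcal H}\newcommand\OO{\mathcal O}
\newcommand\PP{\mathcal P}\newcommand\eps{\varepsilon}
\newcommand\FE{\mathsf{FE}}\newcommand\BFE{\mathsf{BFE}}
\newcommand\ev{\mathrm{ev}}
\DeclareMathOperator\Rea{Re}\DeclareMathOperator\Ima{Im}
\DeclareMathOperator\per{per}\DeclareMathOperator\PSL{PSL}
\newcommand\chap[1]{\bigskip\begin{center}\large\bfseries #1\end{center}}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}\newtheorem{rmk}[prop]{Remark}

\begin{document}
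\title{Period functions and funnel forms for all spectral parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruggeman and Pohl identified funnel forms for Hecke triangle groups of
infinite covolume with eigenfunctions of transfer operators, for spectral
parameters in the strip $0<\Rea s<1$. We extend their maps to all $s\in\CC$,
show that they are isomorphisms exactly for $s\notin\{0,-1,-2,\dots\}$, and
determine kernel and image at the remaining points. For all but countably many
cusp widths, a resonant funnel form turns out to be cuspidal if and only if it
is odd. The isomorphism for the full space of funnel forms is extended to all
non-elementary finitely generated Fuchsian groups of infinite covolume.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Motivational background}
Lewis and Zagier \cite{LZ} attached to each Maass cusp form for the modular
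group a period function. Period functions are eigenfunctions of a transfer
operator for the geodesic flow, so the forms can be recovered from the
dynamics. Bruggeman, Lewis and Zagier \cite{BLZ13,BLZ15} developed the function
theory and the cohomology behind this correspondence for all cofinite groups.

Bruggeman and Pohl \cite{BP} carried it over to the Hecke triangle groups of
infinite covolume. Their Theorems A--C identify funnel forms, resonant funnel
forms and cuspidal funnel forms with spaces of period functions. They assume
$0<\Rea s<1$, and $s\neq\frac12$ except in the cuspidal case. They leave open
the extension to all $s\in\CC$ and to other groups. Interesting forms do occur
outside the strip; see Remark~\ref{rmk:exist}.

Several other results are close to these questions. Adam and Pohl \cite{AP}
compare the eigenfunctions of slow and fast transfer operators with each other.
Doll and Pohl \cite{DP} express the divisor of the Selberg zeta function
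through resonances, which relates multiplicities but not eigenfunctions. For
convex cocompact surfaces, Guillarmou, Hilgert and Weich \cite{GHW} match the
resonant states of the Laplacian with those of the geodesic flow, and find
holomorphic objects at the negative integers. At these points Fedosova
\cite{F} found polynomial eigenfunctions of the transfer operator for Hecke
triangle groups.

One may also ask which resonant forms are cuspidal. For non-arithmetic cofinite
Hecke triangle groups, the conjecture of Phillips and Sarnak \cite{PS} predicts
that all cusp forms are odd. Hillairet and Judge \cite{HJ} proved the
corresponding statement for generic hyperbolic triangles with one cusp.

\subsection*{Aim of this article}
We determine the exact range of validity of the theorems of \cite{BP}. Let
$\lambda>2$, and let $\Gamma=\Gamma_\lambda$ be generated by
$S\colon z\mapsto-1/z$ and $T\colon z\mapsto z+\lambda$. Let $\E_s$ be the space
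of solutions of $\Delta u=s(1-s)u$ on the upper half plane $\uhp$, where
$z=x+iy$ and $\Delta=-y^2(\partial_x^2+\partial_y^2)$.

The space $\A_s$ of \emph{funnel forms} consists of the $\Gamma$-invariant
$u\in\E_s$ whose \emph{core} $y^{-s}u$ extends real-analytically across the set
$\Omega\subset\RR$ of ordinary points. The subspace $\A_s^1$ of \emph{resonant}
forms is given by $u=p\,y^{1-s}+O(e^{-cy})$ as $y\to\infty$, for some $p\in\CC$
and $c>0$. The subspace $\A_s^0$ of \emph{cuspidal} forms is given by $p=0$.

The space $\FE_s$ of \emph{period functions} consists of the pairs
$f=(f_1,f_2)$, holomorphic on $\CC\smallsetminus(-\infty,-1]$ and
$\CC\smallsetminus[1,\infty)$ respectively, that are fixed by the slow transfer
operator. With $h=f_1+f_2$ this means
\begin{equation}\label{slow}
\begin{aligned}
f_1(t)&=f_1(t+\lambda)+(\lambda+t)^{-2s}\,h\bigl(\tfrac{-1}{\lambda+t}\bigr),\\
f_2(t)&=f_2(t-\lambda)+(\lambda-t)^{-2s}\,h\bigl(\tfrac{1}{\lambda-t}\bigr).
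\end{aligned}
\end{equation}
The pairs $(-b,b)$ with $b$ entire and $\lambda$-periodic form the subspace
$\BFE_s$. The fast transfer operator sends $f$ to $(L_{1,s}h,L_{2,s}h)$, where
\begin{equation}\label{fast}
L_{1,s}h(t)=\sum_{n\ge1}\frac{h\bigl(\frac{-1}{n\lambda+t}\bigr)}{(n\lambda+t)^{2s}},
\qquad
L_{2,s}h(t)=\sum_{n\ge1}\frac{h\bigl(\frac{1}{n\lambda-t}\bigr)}{(n\lambda-t)^{2s}}
\end{equation}
are continued meromorphically in $s$ for fixed $h$. Let $\FE_s^1$ be the space
of those $f\in\FE_s$ for which this continuation is regular at $s$ with value
$f$, and let $\FE_s^0\subseteq\FE_s^1$ be given by $h(0)=0$. In \cite{BP} these
spaces are called $\FE_s^\omega(\CC)$, $\BFE_s^\omega(\CC)$,
$\FE_s^{\omega,1}(\CC)$ and $\FE_s^{\omega,0}(\CC)$.

For $f\in\FE_s$ we set $A_sf(z)=U(z)+U(-1/z)$ with
\[
U(z)=\frac1{i\sqrt\pi\,\Gamma(s)}\int_{\bar z}^{z}
h(t)\Bigl(\frac{(t-z)(t-\bar z)}{y}\Bigr)^{s-1}dt .
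\]
The path crosses $\RR$ in $(-1,1)$. The expression converges for $\Rea s>0$ and
continues to an entire function of $s$. In the strip, $A_s$ is the map of
\cite{BP} up to a non-zero factor (Remark~\ref{rmk:same}).

\begin{mainthm}\label{thmA}
For every $s\in\CC$, the map $A_s$ sends $\FE_s$ to $\A_s$ and vanishes on
$\BFE_s$. The induced map $\FE_s/\BFE_s\to\A_s$ is bijective if and only if
$s\notin-\NN_0$.
\end{mainthm}

\begin{mainthm}\label{thmB}
Let $s\in\CC$ and $*\in\{0,1\}$. Then $A_s$ sends $\FE_s^*$ to $\A_s^*$, and
this map is bijective if and only if $s\notin-\NN_0$. For $s\in\frac12-\NN_0$
both spaces are zero.
\end{mainthm}

The failure at $s=-n$ can be described completely. Let $\A_s^{\ev}$ be the
space of funnel forms whose core is an even function of $y$. It equals $\A_s$
if $s\notin-\NN_0$. Let $V_n^-$ be the space of polynomials $p$ with
$t^{2n}p(-1/t)=-p(t)$. Its dimension is $2\lceil n/2\rceil$.

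\begin{mainthm}\label{thmC}
For $n\in\NN_0$ there is an exact sequence
\[
0\longrightarrow V_n^-\longrightarrow\FE_{-n}/\BFE_{-n}
\xrightarrow{\ A_{-n}\ }\A_{-n}^{\ev}\xrightarrow{\ \per\ }V_n^-\longrightarrow0 .
\]
The space $\A_{-n}^{\ev}$ has infinite codimension in $\A_{-n}$, and
$f\mapsto f_1+f_2$ is an isomorphism $\FE_{-n}^1\to V_n^-$.
\end{mainthm}

Superscripts $+$ and $-$ indicate even and odd elements, with respect to
$u(z)\mapsto u(-\bar z)$ and $f(t)\mapsto(f_2(-t),f_1(-t))$. For generic
$\lambda$, cuspidality is nothing but a parity condition.

\begin{mainthm}\label{thmD}
The maps $A_s$ preserve parity. There is a countable set $E\subset(2,\infty)$
such that for all $\lambda\in(2,\infty)\smallsetminus E$ and all
$s\in\CC\smallsetminus(-\NN_0)$,
\[
\A_s^0=\A_s^{1,-},\qquad \FE_s^0=\FE_s^{1,-},\qquad \dim\A_s^1\le1 .
\]
\end{mainthm}

For other groups we use the slow transfer operator of a \emph{wall system}, an
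invariant family of geodesics serving as a cross section. The definitions are
in Section~\ref{sec:general}.

\begin{mainthm}\label{thmE}
Let $\Gamma$ be any non-elementary finitely generated Fuchsian group of
infinite covolume. For every wall system and every
$s\in\CC\smallsetminus(-\NN_0)$, formula \eqref{genA} induces an isomorphism
$\FE_s(\Gamma)/\BFE_s(\Gamma)\to\A_s(\Gamma)$.
\end{mainthm}

The article has four chapters. Chapter~I studies the integral transform in the
definition of $A_s$. Chapter~II reduces \eqref{slow} to one scalar equation and
proves Theorems~\ref{thmA}--\ref{thmC}. Chapter~III proves Theorem~\ref{thmD}
by following the eigenfunctions to large complex cusp widths. Chapter~IV
contains the proof of Theorem~\ref{thmE} and some open questions.

\chap{I. Preliminaries and the transverse Poisson transformation}

This chapter relates Laplace eigenfunctions with an analytic core along an
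interval to holomorphic functions on a slit plane.

\section{Notations and boundary behavior}

We set $r=\lambda-1$, $I_0=(-r,r)$, $I_+=(1/r,r)$ and $I_-=-I_+$. Then
$I_0\cup SI_0=\PR$ and $I_0\cap SI_0=I_+\cup I_-$. The interval $I_+$ lies in
the component of $\Omega$ between the fixed points of $TS$, and its
$\Gamma$-translates cover $\Omega$ \cite[Section~4]{BP}. We put
$\Pi=\frac12-\NN_0$.

For $\gamma=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in
\PSL_2(\RR)$ let $\varphi|\gamma(t)=|ct+d|^{-2s}\varphi(\gamma t)$. For an open
interval $I\subseteq\RR$, let $\OO(I)$ be the space of functions on $I$ that
extend holomorphically to $(\CC\smallsetminus\RR)\cup I$. An eigenfunction $u$
is \emph{$s$-analytic near $I$} if its core $y^{-s}u$ extends real-analytically
across $I$. These notions are compatible with $\varphi\mapsto\varphi|\gamma$
and $u\mapsto u\circ\gamma$, which defines them for intervals containing
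$\infty$.

If the core is $\sum_k a_k(x)y^k$, then the eigenvalue equation reads
\begin{equation}\label{rec}
k(k+2s-1)\,a_k=-a_{k-2}''\qquad(k\ge1,\ a_{-1}=0).
\end{equation}
Hence the core is even in $y$ if $s\notin-\NN_0$, and an even core is
determined by $a_0$ if $s\notin\frac12-\NN$. Passing to $u\circ\gamma$
preserves evenness and replaces $a_0$ by $a_0|\gamma$.

Let $s=\frac12-m$ with $m\in\NN$. By Bol's identity,
$\varphi\mapsto\varphi^{(2m)}$ intertwines the actions for $s$ and for $1-s$.

\begin{lem}\label{lem:hyp}
Let $s=\frac12-m$ with $m\in\NN$. Let $\gamma$ be hyperbolic and $I$ an
interval between its fixed points. Then $p\mapsto p|\gamma-p$ is bijective on
the space of solutions of $p^{(2m)}=0$ on $I$. Consequently $\A_s=\A_{1-s}$.
\end{lem}

\begin{proof}
We may assume $I=(0,\infty)$ and $\gamma t=at$. Then $t^k|\gamma=a^{s+k}t^k$
with $s+k\neq0$. For $u\in\A_s$, the relations \eqref{rec} with $k\le2m$ give
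$a_0^{(2m)}=0$. On each component of $\Omega$, the function $a_0$ is invariant
under a hyperbolic element, so $a_0=0$. Then $a_k=0$ for all $k<2m$, and
$u\in\A_{1-s}$. The reverse inclusion holds since $y^{1-s}=y^sy^{2m}$.
\end{proof}

\section{The transverse Poisson transformation}

For $\varphi$ real-analytic on $I$, and $z\in\uhp$ near $I$, we set
\begin{equation}\label{P}
\PP_s\varphi(z)=y^s\sum_{k\ge0}\frac{(-y^2/4)^k\,\varphi^{(2k)}(x)}{k!\,\Gamma(s+\frac12+k)}
=\frac{y^s}{\sqrt\pi\,\Gamma(s)}\int_{-1}^1\varphi(x+ivy)(1-v^2)^{s-1}dv .
\end{equation}
Here $(1-v^2)_+^{s-1}/\Gamma(s)$ is understood as an entire family of
distributions. This is the transverse Poisson transformation of
\cite[Section~5]{BLZ13}, normalized to be entire in $s$.

\begin{lem}\label{lem:P}
Let $s\in\CC$.
\begin{enumerate}
\item[(i)] $\PP_s\varphi$ is an eigenfunction with even core, and
$\PP_s(\varphi|\gamma)=(\PP_s\varphi)\circ\gamma$.
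\item[(ii)] If $s\notin\frac12-\NN$, then each eigenfunction with even core
near $I$ equals $\PP_s\varphi$ near $I$ for a unique $\varphi$.
\item[(iii)] If $s=\frac12-m$, then
$\PP_s\varphi=(-4)^{-m}\PP_{1-s}\varphi^{(2m)}$.
\item[(iv)] If $\varphi\in\OO(I)$, then $\PP_s\varphi$ extends to an element of
$\E_s$. It depends holomorphically on $s$ and continuously on $\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
The series in \eqref{P} satisfies \eqref{rec} with
$a_0=\varphi/\Gamma(s+\frac12)$. This gives (ii), and (i) for
$s\notin\frac12-\NN$. The remaining cases of (i) follow by continuity in $s$.
For (iii), shift the summation index by $m$.

For (iv) we may assume $I=(0,\infty)$. With $t=x+ivy$ we have
$y^s(1-v^2)^{s-1}dv=-i\bigl((t-z)(t-\bar z)/y\bigr)^{s-1}dt$. Moving the path
to the circle $|t|=|z|$ gives
\[
\PP_s\varphi(\rho e^{i\vartheta})=
\frac{\rho^s\vartheta(\sin\vartheta)^{1-s}}{\sqrt\pi\,\Gamma(s)}
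\int_{-1}^1\varphi(\rho e^{iv\vartheta})\,e^{isv\vartheta}
(2\cos v\vartheta-2\cos\vartheta)^{s-1}dv .
\]
The quotient $(2\cos v\vartheta-2\cos\vartheta)/(1-v^2)$ is positive and
real-analytic for $|v|\le1$ and $0<\vartheta<\pi$. So the right hand side is
entire in $s$ and real-analytic on $\uhp$. It is an eigenfunction near $I$, and
hence everywhere.
\end{proof}

\begin{lem}\label{lem:ext}
Let $2s\notin-\NN_0$. If $u\in\E_s$ equals $\PP_s\varphi$ near $I$, then
$\varphi\in\OO(I)$.
\end{lem}

\begin{proof}
We may assume $I\subseteq\RR$. Let $a=y^{-s}u$ and $d=(t-z)(t-\bar z)$. The
Green's form of $u$ and $(y/d)^s$ is the closed form
\[
\omega_t=y^{2s}d^{-s}\Bigl(\bigl(a_y+\tfrac{2sy}{d}\,a\bigr)dx
+\bigl(-a_x+\tfrac{2s(t-x)}{d}\,a\bigr)dy\Bigr).
\]
Let $\xi<t<\eta$ lie in $I$, and let $\mathfrak p$ be a simple path in $\uhp$
from $\xi$ to $\eta$ with vertical ends. On the ends we integrate termwise,
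using $\int_0^\delta y^{2s+k}dy=\delta^{2s+k+1}/(2s+k+1)$. We claim that
\begin{equation}\label{inv}
\int_{\mathfrak p}\omega_t=\frac{2\sqrt\pi}{\Gamma(s)}\,\varphi(t).
\end{equation}
Since $\omega_t$ is closed, we may move $\mathfrak p$ into the region where
\eqref{P} converges. For fixed $\varphi$ both sides are then meromorphic in
$s$, so we may assume $\Rea s>0$. As in \cite[Lemma~13.3]{BP}, we push
$\mathfrak p$ down to $\RR$, apart from a small half circle around $t$. Only
the half circle contributes, with limit
$2s\,a(t)\int_0^\pi(\sin\vartheta)^{2s}d\vartheta$. This proves \eqref{inv}.

The left hand side of \eqref{inv} is holomorphic in $t$ on the Jordan domain
bounded by $\mathfrak p$ and its mirror image. Such domains exhaust
$(\CC\smallsetminus\RR)\cup I$.
\end{proof}

We quote two results, which are recalled in
\cite[Propositions~10.8 and~14.3]{BP}.
\begin{enumerate}
\item[(Q1)] A function that is real-analytic on $\PR$ off a finite set is a sum
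of functions each of which is real-analytic off a single point of this set
\cite[Proposition~13.1]{BLZ15}.
\item[(Q2)] If $2s\notin-\NN_0$, then no non-zero element of $\E_s$ is
$s$-analytic near all of $\PR$ \cite[Proposition~5.3]{BLZ13}.
\end{enumerate}

\begin{lem}\label{lem:split}
Let $2s\notin-\NN_0$. Let $I,I'$ be open intervals with four distinct endpoints
that cover $\PR$, and let $u\in\E_s$ be $s$-analytic near $I\cap I'$. Then
$u=U+U'$ for unique $U,U'\in\E_s$ that are $s$-analytic near $I$ and $I'$,
respectively.
\end{lem}

\begin{proof}
Uniqueness is (Q2). Write $u=\PP_sg$ near $I\cap I'$ and extend $g$ by zero. By
(Q1), $g=\varphi_1+\varphi_2$ with $\varphi_1$ real-analytic on $I$ and
$\varphi_2$ real-analytic on $I'$. The germs $\PP_s\varphi_1$ near $I$ and
$u-\PP_s\varphi_2$ near $I'$ glue to an eigenfunction $U_0$ outside a compact
subset of $\uhp$.

Let $\chi$ be smooth, zero near that compact set, and equal to $1$ outside a
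larger one. Then $\psi=(\Delta-s(1-s))(\chi U_0)$ has compact support. The
resolvent kernel $\frac1{2\pi}Q_{s-1}(\cosh d(z,z'))$ of $\uhp$, with the
Legendre function $Q_{s-1}$, equals
\[
\frac{\Gamma(s)^2}{4\pi\Gamma(2s)}\,v^s\,{}_2F_1(s,s;2s;v),
\qquad v=\frac{4yy'}{|z-\overline{z'}|^2}.
\]
Integrating $\psi$ against it gives a solution $W$ of $(\Delta-s(1-s))W=\psi$
that is $s$-analytic near all of $\PR$. We take $U=\chi U_0-W$.
\end{proof}

\chap{II. Period functions and funnel forms}

Modulo $\BFE_s$, a period function is determined by $h=f_1+f_2$. We first
describe the functions $h$ that occur, and then compare them with funnel forms.

\section{A four-term equation}\label{sec:four}

Let $h\in\OO(I_0)$ have Taylor coefficients $h_k$ at $0$. The series
\eqref{fast} converge in $\OO((-r,\infty))$ and $\OO((-\infty,r))$ if $h$
vanishes at $0$ to order greater than $1-2\Rea s$. The monomial $t^k$
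contributes the Hurwitz zeta values
\[
(-1)^k\lambda^{-2s-k}\zeta(2s+k,1+t/\lambda)\quad\text{and}\quad
\lambda^{-2s-k}\zeta(2s+k,1-t/\lambda).
\]
So the only poles are simple ones at $s=\frac{1-k}2$, with residues
$(-1)^kh_k/(2\lambda)$ and $h_k/(2\lambda)$. At a pole we let $L_{j,s}h$ denote
the constant term of the Laurent expansion. Then, for all $s\in\CC$,
\begin{equation}\label{diff}
\begin{aligned}
L_{1,s}h(t)-L_{1,s}h(t+\lambda)&=h|S\,(t+\lambda)&&(t>-r),\\
L_{2,s}h(t+\lambda)-L_{2,s}h(t)&=h|S\,(t)&&(t<-1).
\end{aligned}
\end{equation}
The equations \eqref{slow} are the same difference equations for $f_1$ and
$f_2$. The family $L_s=L_{1,s}+L_{2,s}$ has poles only in $\Pi$. We set
\[
\delta_sh(t)=(h+h|S)(t+\lambda)-(h+h|S)(t)\qquad(-r<t<-1)
\]
and $\HH_s=\{h\in\OO(I_0):\delta_sh=0\}$. A four-term equation of this kind
appears for the modular group in \cite{BM}.

\begin{prop}\label{prop:four}
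Let $s\in\CC$.
\begin{enumerate}
\item[(i)] A function $h\in\OO(I_0)$ lies in $\HH_s$ if and only if $b=h-L_sh$
is entire and $\lambda$-periodic.
\item[(ii)] The map $f\mapsto f_1+f_2$ induces an isomorphism
$\FE_s/\BFE_s\to\HH_s$. It maps $\FE_s^1$ bijectively to the space of those
$h\in\OO(I_0)$ with $h=L_sh$ and, in case $1-2s\in\NN_0$, with $h_{1-2s}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{diff}, $b(t+\lambda)-b(t)=\delta_sh(t)$. If this vanishes, then $b$
is periodic on $\CC\smallsetminus\RR$. It is then entire, because the
translates of $I_0$ cover $\RR$. This proves (i).

For $f\in\FE_s$, the equations \eqref{slow} extend $f_1$ to $(-r,\infty)$ and
$f_2$ to $(-\infty,r)$. So $h\in\OO(I_0)$, and both terms of $\delta_sh(t)$
equal $f_1(t)+f_2(t+\lambda)$. We have $h=0$ exactly for $f\in\BFE_s$. A
preimage of $h\in\HH_s$ is $(L_{1,s}h+b,L_{2,s}h)$. The last claim follows from
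the definition of $\FE_s^1$ and the residues above.
\end{proof}

On the unit disc, $L_s$ is the operator of \cite{NPS,So}. Its matrix on Taylor
coefficients is $\lambda^{-2s}M(s,\lambda^{-1})$ \cite{So}, where
\begin{equation}\label{M}
M(s,\eps)=\bigl(m_{jk}\,\eps^{j+k}\bigr)_{j,k\ge0},\quad
m_{jk}=\bigl(1+(-1)^{j+k}\bigr)\frac{(2s+k)_j}{j!}\,\zeta(2s+j+k).
\end{equation}
We have $|(2s+k)_j|/j!\le2^{2|s|+j+k}$ and
$|(v-1)\zeta(v)|\le(2+|v|)^{C(1+|v|)}$. Hence, for $|\eps|<\frac12$ and with
another absolute constant $C$,
\begin{equation}\label{bound}
\sum_{j,k}|m_{jk}\eps^{j+k}|\le\frac{(2+|s|)^{C(1+|s|)}}{(1-2|\eps|)^2}
\Bigl(1+\frac1{\operatorname{dist}(s,\Pi)}\Bigr).
\end{equation}
So for $s\notin\Pi$, $M(s,\eps)$ is a holomorphic family of trace class
operators on the Hardy space $H^2$ of the unit disc.

\begin{lem}\label{lem:boot}
Let $s\notin\Pi$. If $h\in H^2$ and $h-L_sh\in\OO(I_0)$, then $h\in\OO(I_0)$.
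\end{lem}

\begin{proof}
The function $L_sh$, and hence $h$, is holomorphic on $B=\{|t|<r\}$. If
$t'=-1/(t+n\lambda)\notin B$, then $|t+n\lambda|\le1/r$ and
$|\Ima t'|\ge r^2|\Ima t|$. So $L_sh$ and $h$ extend to
$B\cup\{|\Ima t|>\rho\}$, successively for $\rho=r^{-1},r^{-3},r^{-5},\dots$.
\end{proof}

\section{Proof of Theorem A}

For $h\in\OO(I_0)$ we write $A_sh=\PP_sh+(\PP_sh)\circ S\in\E_s$, so that
$A_sf=A_s(f_1+f_2)$. This function is $S$-invariant. By Lemma~\ref{lem:P},
\begin{equation}\label{germ}
\begin{aligned}
A_sh&=\PP_s(h+h|S)&&\text{near }I_\pm,\\
(A_sh)\circ T-A_sh&=\PP_s\delta_sh&&\text{near }(-r,-1).
\end{aligned}
\end{equation}
Thus $A_s\HH_s\subseteq\A_s^{\ev}$ for all $s$. For $s\in-\NN_0$,
Theorem~\ref{thmC} will show that $\A_s^{\ev}\neq\A_s$. By
Proposition~\ref{prop:four} it remains to show that $A_s\colon\HH_s\to\A_s$ is
bijective for $s\notin-\NN_0$.

\emph{Case $2s\notin-\NN_0$.} Let $u\in\A_s$, and write $u=U+U'$ by
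Lemma~\ref{lem:split} with $I=I_0$ and $I'=SI_0$. Uniqueness and $u\circ S=u$
give $U'=U\circ S$. By Lemmas~\ref{lem:P}(ii) and~\ref{lem:ext}, $U=\PP_sh$ for
a unique $h\in\OO(I_0)$. So $u=A_sh$ for exactly one $h\in\OO(I_0)$, and
$\delta_sh=0$ by \eqref{germ}.

\emph{Case $s=\frac12-m$, $m\in\NN$.} We have $\A_s=\A_{1-s}$ and
$A_sh=(-4)^{-m}A_{1-s}h^{(2m)}$. By the first case it suffices to show that
$h\mapsto h^{(2m)}$ is a bijection $\HH_s\to\HH_{1-s}$. This map is surjective
on $\OO(I_0)$, its kernel is the space $V$ of polynomials of degree less than
$2m$, and $\delta_{1-s}h^{(2m)}=(\delta_sh)^{(2m)}$. So we only need that
$\delta_s\colon V\to V$ is bijective.

Let $p\in V$ with $\delta_sp=0$. On $\pm t>0$, the function $p+p|S$ equals the
polynomial $g_\pm(t)=p(t)\pm t^{2m-1}p(-1/t)$. From $g_+|T=g_-$ and $g_-|S=g_+$
on $t>0$ we get $g_+|TS=g_+$. By Lemma~\ref{lem:hyp}, $g_+=0$. Then $g_-=0$ and
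$p=0$.\qed

\begin{rmk}\label{rmk:same}
The period function attached to $u$ in \cite[Chapter~V]{BP} satisfies
$(f_1+f_2)(t)=\int_{-1}^1\omega_t$ for $|t|<1$. Let $u=A_sh$. The term $\PP_sh$
contributes $2\sqrt\pi\,h(t)/\Gamma(s)$ by \eqref{inv}. The term
$(\PP_sh)\circ S$ contributes zero, as one sees by pushing the path to the
complementary interval. So our map extends the one in \cite{BP}.
\end{rmk}

\section{Fourier expansion and real spectral parameters}

For an entire periodic function $b=\sum_kb_ke^{2\pi ikt/\lambda}$, formula
\eqref{P} gives
\begin{equation}\label{Pb}
\PP_sb=\frac{b_0\,y^s}{\Gamma(s+\frac12)}+\sum_{k\neq0}b_k
\Bigl(\frac{\pi|k|}\lambda\Bigr)^{\frac12-s}\sqrt y\,
I_{s-\frac12}\Bigl(\frac{2\pi|k|y}\lambda\Bigr)e^{2\pi ikx/\lambda}.
\end{equation}

\begin{prop}\label{prop:fourier}
Let $h\in\HH_s$ and $b=h-L_sh$. Suppose that $s\notin\Pi$, or that
$s=\frac12-m$ with $m\ge1$ and $h_{2m}=0$. Then, as $y\to\infty$,
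\[
A_sh=\PP_sb+\frac{\sqrt\pi\,h_0}{\lambda(s-\frac12)\Gamma(s)}\,y^{1-s}+O(e^{-cy}).
\]
For $s=\frac12$ the same holds with the middle term replaced by
$-\frac2\lambda h_0\sqrt y\,(\log y+\mathrm{const})$.
\end{prop}

\begin{proof}
We have $A_sh-\PP_sb=E_s:=(\PP_sh)\circ S+\PP_sL_sh$. Now fix $h$ and vary $s$.
For $\Rea s>\frac12$, Lemma~\ref{lem:P} gives
\[
E_s(z)=\sum_{n\in\ZZ}\PP_sh\Bigl(\frac{-1}{z+n\lambda}\Bigr),\qquad
\PP_sh\Bigl(\frac{-1}z\Bigr)=\frac{y^s}{|z|^{2s}}
\Bigl(\frac{h_0}{\Gamma(s+\frac12)}+O(|z|^{-1})\Bigr)
\]
as $z\to\infty$. So $E_s$ is periodic and of polynomial growth, and its $k$-th
Fourier coefficient, $k\ne0$, is a multiple of
$\sqrt yK_{s-1/2}(2\pi|k|y/\lambda)$. Unfolding shows that the zeroth
coefficient is the asserted middle term up to $O(y^{-\Rea s})$. Being a
combination of $y^s$ and $y^{1-s}$, it equals that term.

The statement for $k\neq0$ is the vanishing of a Wronskian. Hence all these
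properties persist under analytic continuation to every $s$ at which $L_sh$ is
regular. At $s=\frac12$ we subtract
$h_0y^s/\bigl(\lambda(s-\frac12)\Gamma(s+\frac12)\bigr)$, the image of the
polar part of $L_sh$, and pass to the limit.
\end{proof}

\begin{lem}\label{lem:pos}
Let $s>0$ and $h\in\OO(I_0)$. If $h_0=0$ and $h-L_sh$ is constant, then $h=0$.
\end{lem}

\begin{proof}
For $j\ge1$ we have $h_j=\sum_{k\ge1}m_{jk}\lambda^{-2s-j-k}h_k$ with
$m_{jk}\ge0$. Let $w_k=(2s)_k/k!$ and $p=2s+j$. The binomial series gives
\[
\sum_{k\ge1}\frac{m_{jk}\,w_k}{2^{2s+j+k}}=w_j\sum_{n\ge1}
\Bigl(\frac1{(2n-1)^p}-\frac{1+(-1)^j}{(2n)^p}+\frac{(-1)^j}{(2n+1)^p}\Bigr).
\]
The last sum is $1$ for odd $j$, and $1-2(2^{-p}-3^{-p}+\cdots)<1$ for even
$j$. So the finite number $\mu=\sup_k|h_k|/w_k$ satisfies
$\mu\le(2/\lambda)^2\mu$, and $\mu=0$.
\end{proof}

\begin{prop}\label{prop:real}
If $s\in\Pi$, then $\A_s^1=0$. For every real $s$ we have
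$\A_s^0\cap\A_s^{\ev}=0$.
\end{prop}

\begin{proof}
Let $\sigma>0$, and let $u\in\A_\sigma$ satisfy $u=p\,y^\sigma+O(e^{-cy})$.
Write $u=A_\sigma h$. By Proposition~\ref{prop:fourier} and \eqref{Pb}, $h_0=0$
and $b$ is constant. So $u=0$ by Lemma~\ref{lem:pos}. With $\sigma=1-s$ and
Lemma~\ref{lem:hyp} this proves the first claim. With $\sigma=s$ it proves the
second one for $s>0$.

Now let $s\le0$, $s\notin\Pi$ and $u\in\A_s^0\cap\A_s^{\ev}$. After
conjugation, the funnel is the quotient of
$\{\rho e^{i\vartheta}:0<\vartheta\le\frac\pi2\}$ by $z\mapsto e^\ell z$. Since
the core is even, separation of variables gives
$u=\sum_{\nu\in2\pi\ZZ/\ell}c_\nu\rho^{i\nu}v_\nu(\vartheta)$ with
\[
v_\nu(\vartheta)=(\sin\vartheta)^s\,
{}_2F_1\bigl(\tfrac{s+i\nu}2,\tfrac{s-i\nu}2;s+\tfrac12;\sin^2\vartheta\bigr).
\]
By the connection formula for ${}_2F_1$ at $1$,
\[
v_\nu(\tfrac\pi2)=\frac{\sqrt\pi\,\Gamma(s+\frac12)}{|\Gamma(\frac{s+1+i\nu}2)|^2},
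\qquad
v_\nu'(\tfrac\pi2)=\frac{2\sqrt\pi\,\Gamma(s+\frac12)}{|\Gamma(\frac{s+i\nu}2)|^2}.
\]
We apply Green's formula on the complement $K$ of the funnel. The cusp does not
contribute, so
\[
\int_K\bigl(|\nabla u|^2+s(s-1)|u|^2\bigr)
=-\ell\sum_\nu|c_\nu|^2\,v_\nu(\tfrac\pi2)\,v_\nu'(\tfrac\pi2)\le0 .
\]
As $s(s-1)\ge0$, the form $u$ is constant, and hence zero.
\end{proof}

\section{Proofs of Theorems B and C}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $s=-n$. We identify $\FE_s/\BFE_s$ with $\HH_s$.

\emph{The kernel.} By \eqref{germ}, $A_sh=0$ if and only if $h=-h|S$ on
$I_\pm$. The function $h|S=t^{2n}h(-1/t)$ is holomorphic off $[-1/r,1/r]$ and
is $O(|t|^{2n})$ at infinity. By Liouville's theorem, the kernel is $V_n^-$.

\emph{The space $\FE_s^1$.} For $p\in V_n^-$, Proposition~\ref{prop:fourier}
and $A_sp=0$ give $p=L_sp$. Also $p_{2n+1}=0$. Conversely, if $h=L_sh$, then
$A_sh$ is cuspidal because $1/\Gamma(s)=0$. It vanishes by
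Proposition~\ref{prop:real}, so $h\in V_n^-$.

\emph{The map $\per$.} The distribution in \eqref{P} is now supported at
$v=\pm1$, and we obtain
\begin{equation}\label{Pn}
\PP_{-n}\varphi=c_n\,y^{n+1}\Bigl(\partial_z^n\frac{\varphi(z)}{y^{n+1}}
+(-\partial_{\bar z})^n\frac{\varphi(\bar z)}{y^{n+1}}\Bigr),
\qquad c_n=\frac{i^n}{2^{n+1}\sqrt\pi}.
\end{equation}
The operator $y^{-n}\partial_z^{n+1}y^n$ annihilates the second summand. It
maps the first one to $c_n\varphi^{(2n+1)}(z)$, since
$y^{-n}\partial_z^{n+1}y^{2n+1}\partial_z^ny^{-n-1}=\partial_z^{2n+1}$. In the
same way $\partial_{\bar z}$ recovers $\varphi^{(2n+1)}(\bar z)$.

Let $u\in\A_s^{\ev}$ and write $u=\PP_sg_\pm$ near $I_\pm$. By the above,
$g_+^{(2n+1)}$ and $g_-^{(2n+1)}$ extend to the same holomorphic function on
$\CC\smallsetminus\RR$. Hence $g_\pm\in\OO(I_\pm)$, and $g_+-g_-$ is a
polynomial $p$ on $\uhp$ and a polynomial $\tilde p$ on the lower half plane.
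Formula \eqref{Pn} represents $u$ on all of $\uhp$, both with $g_+$ and with
$g_-$. Subtracting, multiplying by $y^n$ and letting $y\to0$ gives
$\tilde p=-p$. From $g_\pm|S=g_\mp$ we get $p\in V_n^-$. We set $\per u=p$.

\emph{Exactness at $\A_s^{\ev}$.} If $u=A_sh$, then $g_\pm$ are restrictions of
$h+h|S$, so $\per u=0$. Conversely let $\per u=0$. Then $g_+$ and $g_-$ define
one holomorphic function $g=g|S$ on
$(\CC\smallsetminus\RR)\cup I_+\cup I_-$. Let $\sum_kg_kt^k$ be its Laurent
series on $1/r<|t|<r$, and set $h=\frac12g_nt^n+\sum_{k>n}g_kt^k$. Then
$h=g-h|S$, which shows $h\in\OO(I_0)$. By \eqref{germ}, $u=A_sh$ and
$h\in\HH_s$.

\emph{Surjectivity of $\per$.} Let $p\in V_n^-$. The range of $1-L_{-n}$ in
$H^2$ is closed and of finite codimension. Entire periodic functions are dense
in $H^2$ by Runge's theorem, since $e^{2\pi it/\lambda}$ is injective on
$|t|<\lambda/2$. So there are $k\in H^2$ and an entire periodic $b$ with
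\[
k-L_{-n}k=\partial_sL_sp\,\big|_{s=-n}+b .
\]
By Lemma~\ref{lem:boot}, $k\in\OO(I_0)$. Now let $s$ vary and put
$h^s=p+(s+n)k$. Then $h^s-L_sh^s=(s+n)b+O((s+n)^2)$, and therefore
$\delta_sh^s=O((s+n)^2)$. As $A_{-n}p=0$, the limit
$u=\lim_{s\to-n}A_sh^s/(s+n)$ exists and lies in $\E_{-n}$. By \eqref{germ} it
is $\Gamma$-invariant and equals $\PP_{-n}(k+k|S+2p\log|t|)$ near $I_\pm$.
Hence $\per u=2\pi i\,p$.

\emph{The codimension.} The range of $1-L_{n+1}$ has finite codimension in
$H^2$. So $\HH_{n+1}\cong\A_{n+1}$ has infinite dimension, by
Proposition~\ref{prop:four}(i) and Lemma~\ref{lem:boot}. The elements of
$\A_{n+1}$ lie in $\A_{-n}$, where their cores are odd in $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Propositions~\ref{prop:four} and~\ref{prop:fourier} give
$A_s\FE_s^*\subseteq\A_s^*$ for all $s$. For $s\notin-\NN_0$ this map is
injective by Theorem~\ref{thmA} and Proposition~\ref{prop:four}(ii). If
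$s\in\Pi$, then both spaces vanish by Proposition~\ref{prop:real}.

Let $2s\notin1-\NN_0$. Each funnel form is $A_sh$ for some $h\in\HH_s$. By
Proposition~\ref{prop:fourier} and \eqref{Pb}, it is resonant exactly if $b=0$,
and cuspidal exactly if also $h_0=0$. This proves surjectivity.

For $s=-n$ with $n\ge1$, the polynomial $t+t^{2n-1}\in V_n^-$ gives a non-zero
element of $\FE_s^0$ in the kernel. For $s=0$ we have $\FE_0^1=0$. But a
conformal map from $\Gamma\backslash\uhp$ onto the punctured unit disc extends
across $\Omega$ by reflection, and so is a non-zero element of $\A_0^0$.
\end{proof}

\chap{III. Parity}

If even cuspidal forms existed for uncountably many $\lambda$, then two
Fredholm determinants would vanish along a complex curve. We exclude this by
following the curve to $\lambda=\infty$. The general plan of excluding an
analytic branch by a degeneration is that of \cite{HJ}. Our problem is not
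self-adjoint, and we control the branch with the maximum principle.

\section{Variation of the cusp width}

Let $M^0$ be the submatrix of \eqref{M} with $j,k\in\{2,4,6,\dots\}$. We set
\[
D(s,q,\eps)=\frac{\det(1-qM(s,\eps))}{\Gamma(s-\frac12)},\qquad
D^*=\det(1-qM^0)\cdot\partial_qD .
\]
At $s=\frac12-m$ only the entry $m_{0,2m}$ has a pole. So $D$ and $D^*$ are
holomorphic on $\CC^2\times\{|\eps|<\frac12\}$. The variable $w$ below stands
for $\log\lambda$.

\begin{prop}\label{prop:count}
There are only countably many $(s,w)$ with $s\notin\RR$ and $\Rea w>\log2$ such
that $D$ and $D^*$ both vanish at $(s,e^{-2sw},e^{-w})$.
\end{prop}

The proof needs three lemmas. Let $\mu_l(s)$ and $\mu_l^0(s)$ be the leading
principal $l\times l$ minors of $(m_{jk})_{j,k\ge0}$ and
$(m_{2j,2k})_{j,k\ge1}$. Expansion in principal minors gives
\begin{equation}\label{minors}
\begin{aligned}
\det(1-qM)&=\sum_{l\ge0}(-q)^l\eps^{l(l-1)}\bigl(\mu_l+O(\eps)\bigr),\\
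\det(1-qM^0)&=\sum_{l\ge0}(-q)^l\eps^{2l(l+1)}\bigl(\mu_l^0+O(\eps)\bigr).
\end{aligned}
\end{equation}
In particular, after a substitution $q\mapsto\eps^{-N}q$, the functions $D$ and
$D^*$ have at most a pole along $\eps=0$.

\begin{lem}\label{lem:small}
For all $s$ outside a countable set and all $N\in\NN$ the following holds. If
$\eps\neq0$ is small enough, then $D$ and $D^*$ have no common zero with
$|q|\le|\eps|^{-N}$.
\end{lem}

\begin{proof}
Put $c_k=\mu_{k+1}/\mu_k$, and $c_k^0=\mu^0_{k/2}/\mu^0_{k/2-1}$ for even
$k\ge2$. For real $s>\frac12$,
\[
m_{jk}=\frac1{j!\,\Gamma(2s+k)}\int_\RR x^{j+k}\,\frac{|x|^{2s-1}\,dx}{e^{|x|}-1}.
\]
So $k!\,\Gamma(2s+k)\,c_k$ is the least squared norm, for this measure, of a
monic polynomial of degree $k$. For $c_k^0$ one minimizes over the even ones
that vanish at $0$. For even $k$, the unique unrestricted minimizer is the
orthogonal polynomial. It is even with simple zeros, so it does not vanish at
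$0$. Thus $c_k^0>c_k>0$. Hence the meromorphic functions $c_k$, $c_k^0$ and
$c_k-c_k^0$ are all finite and non-zero outside a countable set containing
$\Pi$.

Fix $s$ outside this set. By \eqref{minors},
$\eps^{k(k+1)}\det(1-\eps^{-2k}vM)$ is holomorphic at $\eps=0$, with value
$\mu_k(-v)^k(1-c_kv)$. So $D$ has a simple zero
$q_k=\eps^{-2k}(1/c_k+O(\eps))$. By Hurwitz's theorem, $q_0,\dots,q_k$ are its
only zeros with $|q|\le2|\eps|^{-2k}/|c_k|$, for small $\eps$. Likewise the
zeros of $\det(1-qM^0)$ with $|q|\le|\eps|^{-N}$ are of the form
$\eps^{-2k}(1/c_k^0+O(\eps))$ for finitely many even $k\ge2$. They differ from
the zeros of $D$.
\end{proof}

\begin{lem}\label{lem:dim}
In the region $s\notin\Pi$, the set $\{D=D^*=0\}$ has dimension at most one.
\end{lem}

\begin{proof}
Suppose that the union $G$ of its two-dimensional components is non-empty.
Since $D(s,0,\eps)\neq0$, the fibers of $G$ over
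$B=(\CC\smallsetminus\Pi)\times\{|\eps|<\frac12\}$ are discrete and avoid $0$.
Following a classical argument of Hartogs, we set
\[
\psi(s,\eps)=-\log\min\{|q|:(s,q,\eps)\in G\}\in[-\infty,\infty).
\]
This function is upper semicontinuous because $G$ is closed. Near a point that
realizes the minimum, $G$ is the zero set of a Weierstrass polynomial in $q$.
The mean of $-\log|q|$ over its roots is a pluriharmonic minorant of $\psi$,
with equality at the given point. So $\psi$ is plurisubharmonic on $B$, and
$\psi\not\equiv-\infty$.

We can therefore choose $s$ as in Lemma~\ref{lem:small} with
$\psi(s,\cdot)\not\equiv-\infty$. Then $\max_{|\eps|=\rho}\psi(s,\eps)$ is a
finite convex function of $\log\rho$. So it is at least $N\log\rho$ for some
$N$ and all small $\rho$. This contradicts Lemma~\ref{lem:small}.
\end{proof}

\begin{lem}\label{lem:escape}
Let $\mathcal C$ be an irreducible component of the zero set of
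$D(s,e^{-2sw},e^{-w})$ in $\CC\times\{\Rea w>\log2\}$. Then there are $\eta>0$
and points $(s_j,w_j)\in\mathcal C$ with $s_j$ bounded, $|w_j|\to\infty$ and
$\Rea w_j\ge\eta|w_j|$.
\end{lem}

\begin{proof}
Write $s=\sigma+i\tau$ and $w=\alpha+i\beta$. Fix $(s_0,w_0)\in\mathcal C$ and
$\alpha_0\in(\log2,\Rea w_0)$, and let
$\mathcal C'=\mathcal C\cap\{\alpha\ge\alpha_0\}$. At each point of
$\mathcal C'$ with $s\notin\Pi$, the operator $e^{-2sw}M(s,e^{-w})$ has the
eigenvalue $1$. We draw two consequences.

Choose $\sigma_0\ge1$ with $2\sum_{n\ge1}(ne^{\alpha_0}-1)^{-2\sigma_0}<1$. For
$\sigma\ge\sigma_0$ we have
\[
M(s,\eps)h(t)=\sum_{n\ge1}\sum_\pm(n\pm\eps t)^{-2s}\,
h\Bigl(\frac{\mp\eps}{n\pm\eps t}\Bigr).
\]
Taking the maximum of an eigenfunction over $|t|\le1$, we find
\begin{equation}\label{right}
\tau\beta+|\tau|>0\qquad\text{if }\sigma\ge\sigma_0 .
\end{equation}
Secondly, \eqref{bound} implies
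\begin{equation}\label{left}
\frac{|\tau\beta|}{1+|s|}\le C\bigl(\alpha+\log(2+|s|)+\log|1+w|\bigr)
\qquad\text{if }\tau\beta<0 .
\end{equation}
Indeed, this is trivial for $|\tau\beta|\le1$, and otherwise
$\operatorname{dist}(s,\Pi)\ge|\tau|\ge1/|w|$.

By \eqref{right}, $s\notin[\sigma_0,\infty)$ on $\mathcal C'$. So, with
principal branches,
\[
\kappa=X+iY=\log\bigl(1+\sqrt{\sigma_0+1-s}\,\bigr)
\]
is holomorphic near $\mathcal C'$. We have $X\ge0$, $\log(2+|s|)\le2X+C$ and
$|Y|<\frac\pi2$, and $Y$ has the sign of $-\tau$. Thus $Y\beta\le0$ unless
$\tau\beta<0$. Suppose $\tau\beta<0$. If $\sigma\ge\sigma_0$, then $|\beta|<1$
by \eqref{right}. If $\sigma\le\sigma_0$, then $|Y|\le C|\tau|/(1+|s|)$ and
\eqref{left} applies. Hence, for a large constant $K$, the pluriharmonic
function
\[
\Phi=\Rea(w\kappa)+K\bigl(1+\alpha+X+\log|1+w|\bigr)
\]
satisfies $\Phi\ge\alpha X\ge0$ on $\mathcal C'$.

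Suppose that the lemma is false, and let $\eta>0$. Then for large $R$, each
point of $\mathcal C'$ with $|w-\alpha_0|=R$ satisfies $\alpha\le2\eta R$ or
$X\ge1/\eta$. Put $v=(w-\alpha_0)/R$ and
\[
H=\alpha-\alpha_0-\eta\Phi-2\eta R\,\Rea(2v-v^2).
\]
We have $\Rea(2v-v^2)\ge0$ on the imaginary axis, and $\Rea(2v-v^2)\ge1$ on the
right half of the unit circle. So $H\le0$ on the boundary of
$\mathcal C'\cap\{|v|\le1\}$ in $\mathcal C$. Moreover $H\to-\infty$ as
$|s|\to\infty$ in this set. By the maximum principle on the curve $\mathcal C$,
$H(s_0,w_0)\le0$. Letting $R\to\infty$ gives
$(1-4\eta)(\Rea w_0-\alpha_0)\le\eta\Phi(s_0,w_0)$, which is false for small
$\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
An analytic set has countably many isolated points. So it suffices to show that
$s$ is a real constant on each one-dimensional irreducible component
$\mathcal C$ of the common zero set. We may assume that $\mathcal C$ is not
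contained in $\{s\in\Pi\}$.

Take $(s_j,w_j)$ from Lemma~\ref{lem:escape}. After a small perturbation and
passage to a subsequence, $s_j\notin\Pi$ and $s_j\to s_*$. For large $N\in\NN$,
the immersion
\[
\iota(s,w)=\bigl(s,\,e^{-(2s+N)w},\,e^{-w}\bigr)
\]
satisfies $\iota(s_j,w_j)\to P=(s_*,0,0)$. For large $N'$, the functions
$\eps^{N'}D(s,\eps^{-N}q,\eps)$ and $\eps^{N'}D^*(s,\eps^{-N}q,\eps)$ are
holomorphic near $P$, and they vanish on $\iota(\mathcal C)$. By
Lemma~\ref{lem:dim}, their common zero set near $P$ is contained in the union
of $\{\eps=0\}$, $\{s\in\Pi\}$ and finitely many irreducible curve germs
through $P$.

So $\iota$ maps an open piece of $\mathcal C$ onto an open piece of one of
these curves. Parametrize this curve holomorphically by
$v\mapsto(s(v),q(v),\eps(v))$ on a disc, where $\eps$ vanishes only at $v=0$,
say to order $d\ge1$. On an open set of $v$ we have
$q=\exp((2s+N)\log\eps)$ for a branch of the logarithm. Continuation around
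$v=0$ multiplies the right hand side by $e^{2\pi id(2s+N)}$ and leaves $q$
unchanged. Hence $d(2s+N)\in\ZZ$, and $s$ is a rational constant on
$\mathcal C$.
\end{proof}

\section{Proof of Theorem D}

The involution on period functions replaces $h(t)$ by $h(-t)$. By \eqref{P},
this replaces $A_sh(z)$ by $A_sh(-\bar z)$. So $A_s$ preserves parity.

Odd resonant forms are cuspidal, since their zeroth Fourier coefficient
vanishes. It remains to show $\A_s^{0,+}=0$ and $\dim\A_s^1\le1$. For real
$s\notin-\NN_0$, both follow from Proposition~\ref{prop:real}, for every
$\lambda$.

Let $s\notin\RR$, and evaluate at $(s,\lambda^{-2s},\lambda^{-1})$. If
$\A_s^{0,+}\ne0$, then Theorem~\ref{thmB} gives an even $h\neq0$ with $h=L_sh$
and $h_0=0$. So $D=\det(1-qM^0)=0$. If $\dim\A_s^1\ge2$, then $1$ is a multiple
eigenvalue of $L_s$, so $D=\partial_qD=0$. In both cases $(s,\log\lambda)$ lies
in the countable set of Proposition~\ref{prop:count}.\qed

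\begin{rmk}\label{rmk:exist}
Forms of both parities occur. Let $\lambda\to\infty$. By \eqref{M}, the
determinant of $1-L_s$ on odd functions, at $s=-1+v/\log\lambda$, tends to
$1-e^{-2v}$ locally uniformly in $v$. So for each integer $k\neq0$ and large
$\lambda$ there is a non-zero cuspidal funnel form with
$s=-1+(\pi ik+o(1))/\log\lambda$. On even functions, at $s=v/\log\lambda$, the
limit is $1+e^{-2v}$, which yields even resonant forms.
\end{rmk}

\chap{IV. Complements and outlook}

The lemmas of Chapter~I do not depend on the group. We now use them to prove
Theorem~\ref{thmE}, and then list what remains open.

\section{Other Fuchsian groups}\label{sec:general}

Let $\Gamma$ be as in Theorem~\ref{thmE}. Let $\Omega\subset\PR$ be its set of
ordinary points, and $\Xi$ the union of $\Omega$ and the set of cuspidal
points. The stabilizer of each component of $\Omega$ is generated by a
hyperbolic element. The space $\A_s(\Gamma)$ consists of the invariant
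$u\in\E_s$ that are $s$-analytic near $\Omega$. Intervals $(\xi,\eta)$ now
refer to the cyclic order of $\PR$.

A \emph{wall system} is a $\Gamma$-invariant set of disjoint complete geodesics
that is locally finite in $\uhp\cup\Omega$ and cuts $\uhp$ into finite-sided
\emph{cells}, such that the union of the closures of the cells is
$\uhp\cup\Xi$. To obtain one, cut $\Gamma\backslash\uhp$ along disjoint arcs,
each from a funnel to an end, into discs with at most one cone point. Then lift
and straighten the arcs.

A wall $e$ with a transverse orientation faces an open interval $I_e$. Let
$\bar e$ be the same wall with the opposite orientation. We write $e'\to e$ if
$e'$ points into a cell and $e$ is another side of this cell, pointing out. The
first return map to the walls has the transfer operator
$(f_e)\mapsto(\sum_{e'\to e}f_{e'})$. Let $\FE_s(\Gamma)$ be the space of its
fixed families with $f_e\in\OO(I_e)$ and $f_{\gamma e}|\gamma=f_e$ for
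$\gamma\in\Gamma$.

The subspace $\BFE_s(\Gamma)$ consists of the families $f_e=b_\xi-b_\eta$,
where $I_e=(\xi,\eta)$. Here the $b_\xi\in\OO(\PR\smallsetminus\{\xi\})$ form
an equivariant family with $b_\xi=0$ for $\xi\in\Omega$. We set
\begin{equation}\label{genA}
A_sf=\PP_sf_e+\PP_sf_{\bar e}.
\end{equation}
For $\Gamma_\lambda$, the translates of the geodesics from $\pm1$ to $\infty$
form a wall system, which gives back \eqref{slow}.

\begin{proof}[Proof of Theorem~\ref{thmE}]
We use a variant of the cocycles with vanishing condition from \cite{BP}. For
$X\in\{\Omega,\Xi\}$ let $Z(X)$ be the space of equivariant families
$f_{\xi\eta}\in\OO((\xi,\eta))$, for $\xi\neq\eta$ in $X$, such that
\begin{equation}\label{three}
f_{\xi\eta}=f_{\xi\zeta}+f_{\zeta\eta}\ \text{ for }\zeta\in X\cap(\eta,\xi),
\qquad f_{\xi\eta}=0\ \text{ if }[\eta,\xi]\subset\Omega .
\end{equation}

\emph{Step 1: restriction to the walls is an isomorphism
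$Z(\Xi)\to\FE_s(\Gamma)$.} Let $P$ be a finite connected union of cells whose
closure contains $\xi$ and $\eta$. By \eqref{three}, $f_{\xi\eta}$ is the sum
of the $f_e$ over the inward oriented sides of $P$ with
$I_e\supseteq(\xi,\eta)$. This gives the fixed point equation and injectivity.
Conversely, for $f\in\FE_s(\Gamma)$ this sum does not change when a cell is
attached to $P$. Taking $P$ large shows that it satisfies \eqref{three}.

\emph{Step 2: $Z(\Omega)\cong\A_s(\Gamma)$.} Let $f\in Z(X)$ and
$F_{\xi\eta}=\PP_sf_{\xi\eta}$. For $\zeta\in(\eta,\xi)$, the function
$u=F_{\xi\eta}+F_{\eta\xi}=F_{\xi\zeta}+F_{\zeta\eta}+F_{\eta\xi}$ is
cyclically symmetric in the three points. So it is independent of $\xi,\eta$,
and hence invariant. Choosing $[\xi,\eta]\subset\Omega$ shows
$u\in\A_s(\Gamma)$.

By \eqref{three}, $f_{\xi\eta}$ does not change when an ordinary endpoint is
moved slightly. So the $f_{\xi\eta}$ with $[\xi,\eta]\subset\Omega$ glue to an
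invariant function $g$ on $\Omega$, with $u=\PP_sg$ near $\Omega$. For
$\xi,\eta\in\Omega$ we obtain
\begin{equation}\label{pair}
f_{\xi\eta}\in\OO([\xi,\eta]),\quad f_{\eta\xi}\in\OO([\eta,\xi]),\quad
f_{\xi\eta}+f_{\eta\xi}=g\ \text{ near $\xi$ and $\eta$},
\end{equation}
where $\OO$ of a closed interval refers to some open interval containing it.

Conversely, let $u\in\A_s(\Gamma)$. We claim that there is a unique invariant
$g$ with $u=\PP_sg$, and that \eqref{pair} then has a unique solution. For
$2s\notin-\NN_0$ this follows from Lemmas~\ref{lem:P}--\ref{lem:split}. For
$s=\frac12-m$, $m\ge1$, we have $u\in\A_{1-s}(\Gamma)$ as in
Lemma~\ref{lem:hyp}. We take the data for $1-s$, multiply by $(-4)^m$ and
integrate $2m$ times. By Lemma~\ref{lem:hyp}, exactly one choice of $g$ is
invariant. For \eqref{pair} we may assume $\xi=-1$ and $\eta=1$. The constants
of integration are $p_1$ and $p_2|S$, with polynomials of degree less than
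$2m$. They change the sum near $\pm1$ by $p_1(t)\pm t^{2m-1}p_2(-1/t)$, so
exactly one choice works. This proves the claim.

Uniqueness gives equivariance. It also gives \eqref{three}. Indeed, for
$\zeta\in(\eta,\xi)$ the functions $f_{\eta\zeta}-f_{\xi\zeta}$ and
$f_{\zeta\xi}-f_{\zeta\eta}$ glue to an element of $\OO([\eta,\xi])$, which
together with $f_{\xi\zeta}+f_{\zeta\eta}$ solves \eqref{pair}. For
$[\eta,\xi]\subset\Omega$ the pair $(0,g)$ is a solution, by
Lemma~\ref{lem:ext} for $s$ or $1-s$.

\emph{Step 3: the restriction $Z(\Xi)\to Z(\Omega)$ is surjective with kernel
$\BFE_s(\Gamma)$.} Let $f$ be in the kernel and let $\kappa$ be cuspidal. For
ordinary $\xi$ and ordinary $\eta\in(\xi,\kappa)$ we have
$f_{\xi\kappa}+f_{\kappa\eta}=f_{\xi\eta}=0$. So all $f_{\kappa\eta}$ and
$-f_{\xi\kappa}$ are restrictions of one function $b_\kappa$, and
$f\in\BFE_s(\Gamma)$. The reverse inclusion is clear.

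Now let $f\in Z(\Omega)$. Let $c(\xi,\eta)$ be $f_{\xi\eta}$ on $(\xi,\eta)$
and $-f_{\eta\xi}$ on $(\eta,\xi)$. The first relation in \eqref{three} says
that $c$ is a cocycle, with values in functions defined off finite sets. We
extend $c$ to each cusp. By conjugation, we may assume that the cusp is
$\infty$ and that its stabilizer is generated by $t\mapsto t+\lambda$. Fix
$\xi\in\Omega$. The formula
$c(\eta,\gamma\infty)=c(\eta,\gamma\xi)+\psi|\gamma^{-1}$ defines an
equivariant extension as soon as
\begin{equation}\label{psi}
\psi(t)-\psi(t-\lambda)=c(\xi,\xi+\lambda)(t).
\end{equation}
Put $h=f_{\xi,\xi+\lambda}$ and $k=f_{\xi+\lambda,\xi}$. Let
$L_1(t)=\sum_{n\ge1}k(t+n\lambda)$ and $L_2(t)=\sum_{n\ge1}k(t-n\lambda)$,
regularized as in Section~\ref{sec:four}, and let $b=h-L_1-L_2$. For $t$ near
$\xi$, \eqref{pair} gives $b(t+\lambda)-b(t)=g(t+\lambda)-g(t)=0$. So $b$ is
entire and periodic. Therefore
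\[
\psi(t)=L_1(t)+b(t)\quad(t>\xi),\qquad \psi(t)=-L_2(t+\lambda)\quad(t<\xi)
\]
solves \eqref{psi}. The new functions lie in the required spaces $\OO$. For
$f_{\eta\infty}$ and $f_{\infty\eta}$ with $\eta\in\Omega$, apply \eqref{three}
with $\zeta\in\xi+\lambda\ZZ$. For two cuspidal endpoints, apply it with
$\zeta\in\Omega$.
\end{proof}

\section{Outlook}

We do not know whether the set $E$ in Theorem~\ref{thmD} can be taken empty,
and the proof does not exhibit a specific $\lambda$ outside it. For groups
other than $\Gamma_\lambda$ we have treated only the full space of funnel
forms. With several cusps, the vanishing argument of
Proposition~\ref{prop:real} at $s\in\frac12-\NN_0$ is not available, and
Theorem~\ref{thmB} may need a different formulation at these points.

\end{document}
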